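# A short proof of the classification of one-dimensional RCD\*(K,N) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitabeppu and Lakzian proved that an $RCD^*(K,N)$ space with a one-dimensional regular point is a line, half-line, segment or circle, carrying a $(K,N)$-convex weight. We give a short proof. Such a point is a local cut point, by the intermediate value theorem. A complete geodesic space with a local cut point is one-dimensional as soon as its bisectors have empty interior, and we deduce this last property from the convexity of the entropy. The weight is read off from the Brunn–Minkowski inequality. No non-branching theorem or optimal map theorem is quoted in the proof.

## 1. Introduction

Throughout, $(X,d,m)$ is an $RCD^*(K,N)$ space with $K\in\mathbb R$ and $1<N<\infty$. We assume that $\operatorname{supp}m=X$ and that $X$ is not a point. Let $\mathcal R_j$ be the set of points whose only tangent is Euclidean $\mathbb R^j$.

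**Theorem** (Kitabeppu–Lakzian [KL, Theorem 1.1]). *The following are equivalent.*

1. $\mathcal R_1\neq\emptyset$.
2. $\mathcal R_j=\emptyset$ *for every* $j\ge2$.
3. $m(\mathcal R_j)=0$ *for every* $j\ge2$.
4. $X$ *is isometric to* $\mathbb R$, *to* $[0,\infty)$, *to a segment* $[0,l]$, *or to a circle with its length metric.*

*If these hold, then $m$ is equivalent to $\mathcal H^1$, and $m=e^{-f}\mathcal H^1$ for a $(K,N)$-convex function $f$. Moreover $\dim_HX=1$.*

### Earlier proofs

The substance of the theorem is (1)⇒(4) and the description of $m$. For Ricci limit spaces the classification is due to Honda [H] and Chen [C]. In the present setting the following proofs are known.

- The original proof [KL] uses the splitting theorem, a polar decomposition of $m$, the optimal map theorem of Gigli–Rajala–Sturm [GRS], an adaptation of the essential non-branching proof of Rajala–Sturm [RS], and several successive blow-ups. It treats the measure using the reference measures of [CM] and the entropic curvature-dimension condition.
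- Schultz [S] simplified and generalized (1)⇒(4). His proof combines a blow-up argument with the continuation of a maximal interval. It assumes existence and uniqueness of optimal maps, so for $RCD^*$ spaces it rests on [RS] and [GRS].
- Deng and Zhao [DZ, §5] give the shortest written proof of (1)⇒(4) that I know. It rests on Deng's non-branching theorem [D], which comes out of his work on Hölder continuity of tangent cones. They quote the description of the measure from the literature.

### What is new

The statement is that of [KL]. The contribution is a proof with three simplifications.

1. One continuous function shows that a point of $\mathcal R_1$ is a local cut point (Lemma 1). This replaces the blow-ups at auxiliary scales.
2. After that, the only geometric input is that bisectors have empty interior (Proposition 2). We prove this directly (Proposition 4), without quoting [RS], [GRS] or [D]. The entropy gain of $\log2$ used there is the idea of [RS]. The new point is that the exit time from a bisector supplies the two mutually singular branches at once.
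3. The lower density of $m$ inherits the Brunn–Minkowski inequality at every point. This gives absolute continuity, positivity and convexity together (Proposition 5).

Steps 2 and 3 of Proposition 2 are a metric version of an argument of De Philippis and Gigli [DG], who transport mass to a sum of two Dirac masses. Lemma 3 is a weak form of the measure contraction property; compare [Ra]. Proposition 5 is in the spirit of Borell [B].

## 2. Background

Geodesics are minimizing and have constant speed. We write $B_r(x)$ and $\bar B_r(x)$ for open and closed balls.

Let $S(\theta)$ be $\sin(\theta\sqrt{K/N})$, $\theta$ or $\sinh(\theta\sqrt{-K/N})$, according as $K>0$, $K=0$ or $K<0$. Put $\sigma^{(t)}(\theta)=S(t\theta)/S(\theta)$, except that $\sigma^{(t)}(0)=t$, and $\sigma^{(t)}(\theta)=\infty$ when $K\theta^2\ge N\pi^2$. This is a continuous function of $(t,\theta)\in(0,1)\times[0,\infty)$ with values in $(0,\infty]$.

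A function $f:X\to\mathbb R\cup\{+\infty\}$ is *$(K,N)$-convex* if $g=e^{-f/N}$ satisfies

$$
g(x_t)\ge\sigma^{(1-t)}(\theta)\,g(x_0)+\sigma^{(t)}(\theta)\,g(x_1),\qquad 0<t<1, \tag{2.1}
$$

along every geodesic $(x_t)_{t\in[0,1]}$, where $\theta$ is its length and $\infty\cdot0=0$.

The entropy of a probability measure is $\operatorname{Ent}(\rho m)=\int\rho\log\rho\,dm$. It is $+\infty$ if the measure is not absolutely continuous.

We use four general facts. The second follows at once from the definition, and the other three are also inputs of [KL].

**(F1)** $X$ is proper and geodesic, and $m$ is locally doubling [BS]. Hence every sequence of normalized blow-ups at a point subconverges in the pointed measured Gromov–Hausdorff sense.

**(F2) Brunn–Minkowski.** Let $A_0,A_1$ be compact sets of positive measure, and let $0<t<1$. Let $A_t$ be the set of points $\gamma_t$, where $\gamma:[0,1]\to X$ is a geodesic from $A_0$ to $A_1$. Then

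$$
m(A_t)^{1/N}\ge \inf_\theta\sigma^{(1-t)}(\theta)\,m(A_0)^{1/N}+\inf_\theta\sigma^{(t)}(\theta)\,m(A_1)^{1/N},
$$

where $\theta$ ranges over the distances from points of $A_0$ to points of $A_1$. This is the defining $CD^*(K,N)$ inequality for the normalized restrictions of $m$ to $A_0$ and $A_1$, combined with Hölder's inequality $\int\rho_t^{1-1/N}dm\le m(A_t)^{1/N}$.

**(F3) Convexity of the entropy.** Along every $W_2$-geodesic $(\mu_t)_{t\in[0,1]}$, the function
$$t\mapsto\operatorname{Ent}(\mu_t)-\tfrac K2W_2(\mu_0,\mu_1)^2\,t^2$$
is convex, with values in $\mathbb R\cup\{+\infty\}$. See [AGMR, Theorem 6.1] and [DS, Theorem 3.2], as recalled at the start of the proof of [EKS, Theorem 3.17].

**(F4)** $m$-almost every point belongs to some $\mathcal R_j$ with $j\ge1$ [MN]. We use this only for (3)⇒(1), exactly as in [KL].

We also use two classical theorems of measure theory, Strassen's marriage theorem and the differentiation of measures on $\mathbb R$. They are stated where they are needed.

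## 3. The metric argument

In this section $X$ may be any complete geodesic space. Fix $x\in X$ and write $|y|=d(x,y)$. Geodesics have unit speed.

**Lemma 1.** *Suppose that $(X,d/r,x)\to(\mathbb R,0)$ in the pointed Gromov–Hausdorff sense as $r\to0$. Then some punctured ball $B_\varepsilon(x)\setminus\{x\}$ is the disjoint union of nonempty open sets $U,V$ such that*

$$
d(u,v)=|u|+|v|\qquad(u\in U,\ v\in V). \tag{3.1}
$$

*Proof.* Fix a nonconstant geodesic $c$ starting at $x$. For $y\ne x$ near $x$, consider the continuous function

$$
\varphi(y)=\frac{d\big(y,c(|y|)\big)}{|y|}.
$$

By hypothesis there are maps $F_r:B_{2r}(x)\to\mathbb R$ with $F_r(x)=0$ that change distances by $o(r)$, and whose images come within $o(r)$ of every point of $[-r,r]$.

If $|y|=r$, then $F_r(y)$ and $F_r(c(r))$ are each of the form $\pm r+o(r)$. Thus $\varphi(y)$ is $o(1)$ or $2+o(1)$. So $\varphi\neq1$ on some punctured ball $B_{2\varepsilon}(x)\setminus\{x\}$.

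Let $U$ and $V$ be the parts of $B_\varepsilon(x)\setminus\{x\}$ where $\varphi<1$ and $\varphi>1$. The set $U$ contains $c(r)$ for small $r>0$. To see that $V$ is nonempty, choose $y$ with $F_r(y)=-F_r(c(r))+o(r)$. Then $|y|=r+o(r)$ and $d(y,c(r))=2r+o(r)$, so $\varphi(y)=2+o(1)$.

A geodesic from $u\in U$ to $v\in V$ has length less than $2\varepsilon$, so it stays in $B_{2\varepsilon}(x)$. If it missed $x$, then $\varphi$ would take the value $1$ on it. Hence it passes through $x$, which gives (3.1). ∎

Consider the following property.

> **(B)** For all $p\ne q$, the bisector $\{z: d(z,p)=d(z,q)\}$ has empty interior.

**Proposition 2.** *If $X$ satisfies* (B) *and the conclusion of Lemma 1, then $X$ is isometric to a line, a half-line, a segment or a circle.*

*Proof.* **Step 1: $|\cdot|$ is injective on $U$ and on $V$.** By (3.1), two points of $U$ at the same distance from $x$ are equidistant from every point of the open set $V$. By (B) they coincide. The same argument applies to $V$.

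**Step 2: $X$ is the union of two geodesics from $x$.** The part of a nonconstant geodesic from $x$ that lies in $B_\varepsilon(x)\setminus\{x\}$ is connected. So it lies in $U$ or in $V$, and we say that the geodesic *starts* there. Both cases occur, since $U$ and $V$ are nonempty.

Let $\alpha,\alpha'$ start in $U$, and let both be defined at a time $t>0$. By Step 1, every point $u$ of the nonempty open set $U\cap B_t(x)$ satisfies $u=\alpha(|u|)=\alpha'(|u|)$. Hence

$$
d(u,\alpha(t))=t-|u|=d(u,\alpha'(t)),
$$

and (B) gives $\alpha(t)=\alpha'(t)$.

So all geodesics starting in $U$ are initial parts of a single geodesic $\alpha$, of length $a\in(0,\infty]$. By completeness its domain is closed. Likewise $V$ gives a geodesic $\beta$ of length $b\in(0,\infty]$. Every point is joined to $x$ by a geodesic, so it lies on $\alpha$ or on $\beta$.

**Step 3: $\alpha$ and $\beta$ can meet again only at their ends.** A common point other than $x$ has the form $\alpha(t)=\beta(t)$ with $t>0$. Every $z$ with $|z|>t$ is then joined to $x$ by a geodesic through this point. Therefore

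$$
d(z,\alpha(s))=|z|-s=d(z,\beta(s))\qquad(0<s\le t).
$$

For small $s$ the points $\alpha(s)\in U$ and $\beta(s)\in V$ differ. By (B), the open set $\{|z|>t\}$ is empty, so $a=b=t$.

**Conclusion.** Let $Y=[-b,a]\cap\mathbb R$, with its ends identified if $\alpha$ and $\beta$ meet again, and give $Y$ its length metric. Define $\Phi:Y\to X$ by $\Phi(t)=\alpha(t)$ and $\Phi(-t)=\beta(t)$ for $t\ge0$.

The map $\Phi$ is a continuous bijection. It is proper because $|\Phi(t)|=|t|$, so it is a homeomorphism. It is isometric on each half of $Y$, so it preserves the lengths of embedded arcs. In both spaces the distance between two points is the least length of an embedded arc joining them. Hence $\Phi$ is an isometry. ∎

## 4. Bisectors have empty interior

We return to the $RCD^*(K,N)$ space $X$ and prove (B).

A reader willing to quote [GRS, Theorem 1.1], as [KL] and [S] do, can skip this section. That theorem says that optimal plans with absolutely continuous first marginal are induced by maps. If a bisector contained a ball $A$, the plan $\frac{m|_A}{m(A)}\otimes\frac12(\delta_p+\delta_q)$ would be optimal and would not be induced by a map. The direct proof below makes this citation unnecessary.

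Geodesics are now parametrized on $[0,1]$. For a random geodesic $\gamma$, write $\operatorname{Ent}(\gamma_t)$ for the entropy of the law of $\gamma_t$.

**Lemma 3.** *Given a closed ball $B$ and $T\in(0,1)$, there is a constant $C$ with the following property. For every $y\in B$, every $t\in(0,T]$ and every probability measure $\mu=\rho m$ on $B$, there is a random geodesic $\gamma$ such that $\gamma_0$ has law $\mu$, $\gamma_1=y$, and*
$$\operatorname{Ent}(\gamma_t)\le\operatorname{Ent}(\mu)+C.$$

*Proof.* We use Strassen's form of the marriage theorem [St, Theorem 11]:

> Let $R$ be a closed relation between two compact metric spaces carrying finite measures $\lambda$ and $\lambda'$. If $\lambda(A)\le\lambda'(R(A))$ for all compact $A$, then some measure on $R$ has first marginal $\lambda$ and second marginal at most $\lambda'$.

(To reduce this to the usual case of equal masses, add to the first space one point that carries the missing mass and is related to everything.)

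Let $G$ be the compact set of geodesics from $B$ to $y$, and let $R=\{(\gamma_0,\gamma_t):\gamma\in G\}$. Apply (F2) with $A_1=\bar B_r(y)$ and let $r\downarrow0$. This gives

$$
m(A)\le M\,m(R(A))\qquad\text{for all compact }A\subset B,
$$

where $M$ depends only on $K,N,T$ and $\operatorname{diam}B$. Apply Strassen's theorem and lift the resulting measure from $R$ to $G$. We obtain a measure $\Pi$ on $G$ whose marginal at time $0$ is $m|_B$, and whose marginal $\nu$ at time $t$ satisfies $\nu\le Mm$.

Let $\gamma$ have law $\rho(\gamma_0)\Pi$. Then $\gamma_t$ has law $h\nu$, where $h$ is the conditional $\Pi$-average of $\rho(\gamma_0)$ given $\gamma_t$. By $\nu\le Mm$ and Jensen's inequality,

$$
\operatorname{Ent}(\gamma_t)\le\int h\log h\,d\nu+\log M\le\operatorname{Ent}(\mu)+\log M. \qquad ∎
$$

We also need the elementary mixing inequality. If $\mu=\sum_{k=1}^na_k\mu_k$ is a convex combination of probability measures, and $\mu$ has bounded support and finite entropy, then

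$$
0\le\sum_k a_k\operatorname{Ent}(\mu_k)-\operatorname{Ent}(\mu)\le\sum_k a_k\log\frac1{a_k}\le\log n. \tag{4.1}
$$

The outer inequalities are Jensen's. The middle one follows from $a_k\mu_k\le\mu$, and it is an equality when the $\mu_k$ are mutually singular.

**Proposition 4.** *$X$ satisfies* (B).

*Proof.* Suppose that the bisector $Z$ of two points $p\ne q$ contains a closed ball $A$ of positive radius in its interior. All geodesics from $A$ to $\{p,q\}$ lie in one closed ball $B$. Normalize $m(B)=1$, so that probability measures on $B$ have nonnegative entropy. We begin with two observations.

*(a) Convexity.* All couplings of a given measure on $A$ with a measure on $\{p,q\}$ have the same cost, so all are optimal. Hence the laws of any random geodesic $\gamma$ from $A$ to $\{p,q\}$ form a $W_2$-geodesic. By (F3), the function $\operatorname{Ent}(\gamma_t)+\kappa t^2$ is convex, where $\kappa=|K|(\operatorname{diam}B)^2$.

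*(b) Exit time.* Along a geodesic $\gamma$ from $A$ to $q$, the function $d(\gamma_t,p)-d(\gamma_t,q)$ starts at $0$ and is nondecreasing, by the triangle inequality. So $\gamma$ stays in $Z$ up to and including a time $\tau=\tau(\gamma)$, and afterwards it is strictly closer to $q$ than to $p$. Symmetrically, a geodesic from $A$ to $p$ is never strictly closer to $q$ than to $p$.

The compact set $A$ lies in the interior of $Z$, the point $q$ lies outside the closed set $Z$, and the speeds are bounded. So there is $\delta>0$ such that $2\delta\le\tau\le1-3\delta$ for every geodesic from $A$ to $q$. Put $T=1-\delta$.

**Localizing the exit time.** By Lemma 3, fix a random geodesic from $A$ to $q$ with finite entropy at times $0$ and $T$. Let $n>1/\delta$ be an integer. The constants implicit in $O(\cdot)$ will not depend on $n$.

Condition on the events $\{k/n\le\tau<(k+1)/n\}$, for $0\le k<n$. By (4.1), this raises the sum of the entropies at times $0$ and $T$ by at most $2\log n$ on average. One of these events therefore yields a random geodesic $\gamma$ and a deterministic time $s$ with

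$$
s\le\tau(\gamma)<s+\tfrac1n,\qquad \operatorname{Ent}(\gamma_0)+\operatorname{Ent}(\gamma_T)=O(\log n).
$$

Note that $[s,s+\frac1n]\subset[\delta,T-\delta]$. By (a), we also have $\operatorname{Ent}(\gamma_s)=O(\log n)$.

**A second branch.** Let $\gamma'$ follow $\gamma$ until time $s$, and then travel to $p$ during $[s,1]$. For the second part, glue on the random geodesic given by Lemma 3 for the law of $\gamma_s$, the point $p$, and $t=(T-s)/(1-s)\le T$. Then $\operatorname{Ent}(\gamma'_T)=O(\log n)$.

Since $\gamma_s\in Z$, the path $\gamma'$ has the same constant speed as $\gamma$, namely $d(\gamma_0,q)=d(\gamma_0,p)$. So $\gamma'$ is a geodesic from $A$ to $p$. Let $\gamma''$ be $\gamma$ or $\gamma'$, according to an independent fair coin.

**The contradiction.** The entropies of $\gamma,\gamma',\gamma''$ are nonnegative, and they are $O(\log n)$ at times $0$ and $T$. A convex function $[0,T]\to[0,L]$ is $(L/\delta)$-Lipschitz on $[\delta,T-\delta]$. So by (a), all three entropies are $O(\log n)$-Lipschitz there. The same then holds for

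$$
J(t)=\tfrac12\operatorname{Ent}(\gamma_t)+\tfrac12\operatorname{Ent}(\gamma'_t)-\operatorname{Ent}(\gamma''_t).
$$

At time $s$ the three laws agree, so $J(s)=0$. At time $s+\frac1n$ the laws of $\gamma$ and $\gamma'$ are mutually singular by (b), so $J(s+\frac1n)=\log2$ by (4.1). Hence

$$
\log2=O\Big(\frac{\log n}{n}\Big),
$$

which is false for large $n$. ∎

## 5. The measure

**Proposition 5.** *If $X$ is a line, half-line, segment or circle, then $m=e^{-f}\mathcal H^1$, where $f$ is $(K,N)$-convex and is finite except possibly at endpoints of $X$.*

*Proof.* For every $x\in X$ define

$$
g(x)=\liminf_{r\downarrow0}\Big(\frac{m(\bar B_r(x))}{2r}\Big)^{1/N}\in[0,\infty].
$$

Let $(x_t)_{t\in[0,1]}$ be a geodesic. If $X$ is a circle, assume for now that $x_0$ and $x_1$ are not antipodal. For small $r$, every geodesic from $\bar B_r(x_0)$ to $\bar B_r(x_1)$ lies in $\bar B_r(x_t)$ at time $t$. Apply (F2) to these two balls, divide by $(2r)^{1/N}$, and take the lower limit. This shows that $g$ satisfies (2.1) along $(x_t)$.

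Locally we may regard $m$ as a measure on $\mathbb R$. The differentiation theorem [Ru, Theorems 7.14 and 7.15] gives two facts:

- $g^N$ is finite $\mathcal H^1$-almost everywhere, and is the density of the absolutely continuous part of $m$;
- $g=\infty$ almost everywhere with respect to the singular part of $m$.

If $g$ were infinite at one point, (2.1) would make it infinite on an interval. So $g$ is finite everywhere, the singular part vanishes, and $m=g^N\mathcal H^1$.

Since $m$ has full support, $\{g>0\}$ is dense. Every point other than an endpoint of $X$ is therefore interior to a short geodesic starting in $\{g>0\}$. By (2.1), $g$ is positive at that point.

It remains to check (2.1) when $x_0$ and $x_1$ are antipodal. Applied to a short initial segment, (2.1) gives $\liminf_{s\downarrow0}g(x_s)\ge g(x_0)$. Now apply (2.1) to the segment from $x_s$ to $x_1$, keeping the intermediate point $x_t$ fixed, and let $s\downarrow0$.

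Thus $f=-N\log g$ has all the stated properties. ∎

## 6. Proof of the Theorem

**(1)⇒(4).** Let $x\in\mathcal R_1$. By (F1), every sequence of blow-ups at $x$ has a convergent subsequence, and its limit is $\mathbb R$. Hence $(X,d/r,x)\to(\mathbb R,0)$ as $r\to0$. Lemma 1 and Proposition 4 give the hypotheses of Proposition 2, which gives (4).

**(4)⇒(2).** Every tangent of these four spaces is a line or a half-line.

**(2)⇒(3).** This is immediate.

**(3)⇒(1).** By (F4), $\mathcal R_1$ has full measure, so it is nonempty.

Finally, assume (4). Then $\dim_HX=1$. Proposition 5 gives $m=e^{-f}\mathcal H^1$ with $f$ $(K,N)$-convex. The density is positive outside at most two points, so $m$ is equivalent to $\mathcal H^1$. ∎
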